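\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
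\newcommand{\bn}{\mathbf{n}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\td}{\operatorname{trdeg}}

\title[Analyticity in $C$-minimal valued fields]{Analytic and non-analytic functions in $C$-minimal valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed field, complete for a non-trivial real valuation. We determine how far $C$-minimality forces a definable function $f\colon K\to K$ to be analytic. We first prove that, up to a power of Frobenius, $f$ is analytic outside the closure of a countable set. This is unconditional in residue characteristic $0$; otherwise we assume that the definable additive maps of the residue field are algebraic. Thus over $\C(\!(t^\Q)\!)$, for instance, $C$-minimality alone implies analyticity on a dense open set. We then prove the converse in all characteristics: every closed separable set is the singular set of a function definable in such an expansion. In particular, $\C_p$ has a $C$-minimal expansion by a nowhere analytic function. Moreover, $K$ never has a largest $C$-minimal expansion. The construction rests on an Ax--Kochen--Ershov principle, which shows that first order properties of a generic smooth function survive small perturbations.
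\end{abstract}

\maketitle

Over the real field, tameness does not imply analyticity. The first o-minimal structures were built from analytic functions, but Rolin, Speissegger and Wilkie \cite{RSW} showed that a function definable in an o-minimal structure may be nowhere analytic, and that there is no largest o-minimal expansion of $\R$.

For algebraically closed valued fields, the role of o-minimality is played by $C$-minimality \cite{HM,MS}, and the main examples on complete fields are the analytic structures of Lipshitz and Robinson \cite{LR}. Cubides Kovacsics and Delon \cite{CD} investigated which properties of these examples follow from $C$-minimality itself. For complete fields of characteristic $0$, and under a hypothesis on the value group, they proved that definable functions are $C^1$ outside a finite set. Johnson \cite{J} later removed that hypothesis. As is observed in \cite{CD}, the analytic examples have the much stronger property of local analyticity.

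This article asks whether analyticity is also a consequence of $C$-minimality. The answer depends on the size of the field. The only obstruction we find is the existence of a countable dense subset, and this obstruction is real.

\section{Main results}

Throughout, $K$ is an algebraically closed field which is complete for a non-trivial valuation $v\colon K^\times\to\R$, and $|x|:=e^{-v(x)}$. We write $\Gamma$, $\cO$, $\cM$ and $k$ for the value group, the valuation ring, its maximal ideal and the residue field. The characteristic exponents of $K$ and $k$ are $p$ and $q$. The closed and open balls with center $a$ and radius $\gamma$ are $B(a,\gamma)=\{x:v(x-a)\geq\gamma\}$ and $B^\circ(a,\gamma)=\{x:v(x-a)>\gamma\}$. Points and $K$ count as balls. A \emph{disc} is a closed ball with radius in $\Gamma$. The word \emph{separable}, applied to a subset of $K$, has its topological meaning.

Let $\cL_{div}$ be the language of valued fields. Definable means definable with parameters. An expansion $(K,\cL)$ of $(K,\cL_{div})$ is \emph{$C$-minimal} if, in all models of its theory, the definable sets in one variable are boolean combinations of balls.

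\begin{definition}
A function $f\colon K\to K$ is \emph{regular} at $a$ if, for some $\nu\geq0$, the function $f^{p^\nu}$ is given by a convergent power series on a disc around $a$. The \emph{singular set} $\Sing(f)$ is the closed set of points at which $f$ is not regular.
\end{definition}

In characteristic $0$, regular means analytic. In positive characteristic the exponent is needed because of $x^{1/p}$.

\begin{definition}
A $C$-minimal expansion $(K,\cL)$ has \emph{no exotic endomorphisms} if every definable endomorphism of $(k,+)$ is a finite sum $x\mapsto\sum_{i\in\Z}c_ix^{q^i}$.
\end{definition}

This condition holds when the structure induced on $k$ is that of a pure field. It is automatic in residue characteristic $0$: the scalars commuting with a definable additive map form an infinite definable subfield of the strongly minimal field $k$, hence all of $k$.

Our main theorem describes exactly where a definable function can fail to be analytic.

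\begin{theorem*}[later Theorems \ref{thm:analytic} and \ref{thm:sing}]
For $\Sigma\subseteq K$ the following are equivalent.
\begin{enumerate}
\item $\Sigma=\Sing(f)$ for a function $f\colon K\to K$ definable in some $C$-minimal expansion of $K$ with no exotic endomorphisms.
\item $\Sigma$ is closed and separable.
\end{enumerate}
\end{theorem*}

Nothing is assumed about the structure induced on $\Gamma$ or about the growth of definable functions. We obtain the following dichotomy.

\begin{corollary*}[later Corollaries \ref{cor:dense} and \ref{cor:nowhere}]\
\begin{enumerate}
\item If $K$ is not separable, every function $K\to K$ definable in a $C$-minimal expansion with no exotic endomorphisms is regular on a dense open set.
\item If $K$ is separable, some such expansion defines a nowhere regular function.
\end{enumerate}
\end{corollary*}

The first case includes the Hahn fields $k(\!(t^\Q)\!)$ and all $K$ with uncountable residue field. In particular, every unary function definable in \emph{any} $C$-minimal expansion of $\C(\!(t^\Q)\!)$ is analytic on a dense open set. The second case includes the completed algebraic closures of all non-archimedean local fields.

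The examples are generic smooth functions. We present a smooth function by its Hermite interpolation polynomials. Tuples and polynomials carry the maximum norm, and $Q\bmod P$ is the remainder of $Q$ modulo a monic polynomial $P$.

\begin{definition}\label{def:smooth}
A \emph{smooth function} is a family $f=(f_P)$, indexed by the monic $P\in\cO[T]$, of polynomials $f_P\in K[T]$ with $\deg f_P<\deg P$, such that $f_P=f_{PQ}\bmod P$ for all $P,Q$ and
\[
\|f\|_m:=\sup_{\deg P\leq m}|f_P|<\infty\qquad\text{for all }m.
\]
These seminorms make the smooth functions a Fr\'echet space $\cC$. We put $f(a):=f_{T-a}$ for $a\in\cO$ and $f(a):=0$ otherwise, and write $(K,f)$ for the expansion of $(K,\cL_{div})$ by this function.
\end{definition}

A \emph{step polynomial} is a finite sum of functions $Q\cdot1_b$, with $Q\in K[T]$ and $b\subseteq\cO$ a disc. Let $\cS$ be the closure of the step polynomials in $\cC$.

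\begin{theorem*}[later Theorem \ref{thm:generic} and Corollary \ref{cor:largest}]
For a comeager set of $f\in\cS$, the structure $(K,f)$ is $C$-minimal. Every element of $\cS$ is a sum of two such functions, and $K$ has no largest $C$-minimal expansion.
\end{theorem*}

This follows from a stability theorem. Let $\F$ be the prime field of $K$. For $P$ of degree $m$ we regard $(P,f_P)$ as a point of $K^{2m}$.

\begin{definition}\label{def:transverse}
A \emph{test} is a finite tuple $G$ of polynomials over $\F$ in $2m$ variables whose zero set has dimension less than $m$. A function $f\in\cC$ \emph{passes} $G$ if $\inf_{\deg P=m}|G(P,f_P)|>0$. It is \emph{transverse} if it passes all tests.
\end{definition}

\begin{theorem*}[later Theorem \ref{thm:stable}]
If $g\in\cC$ is transverse, every sentence true in $(K,g)$ is true in $(K,f)$ for all $f$ in some neighborhood of $g$.
\end{theorem*}

Let us compare these statements with earlier work. Besides generic differentiability, Johnson \cite{J} obtains formal asymptotic expansions under additional hypotheses. Hrushovski and Kazhdan \cite{HK} prove generic differentiability under $V$-minimality. Hensel minimality gives Taylor approximation to each finite order \cite{CHR}, but it is restricted to characteristic $0$ and does not follow from $C$-minimality \cite{J}. We know of no earlier derivation of analyticity from $C$-minimality, and of no earlier nowhere analytic example on a complete algebraically closed field. The profile used in Section 3 refines the $\Gamma$-factorizations of \cite{CD}. It is a definable counterpart of Temkin's profile of a morphism of Berkovich curves \cite{T}, and the balls on which we study it play the role of Dwork's generic discs.

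Over $\R$, generic smooth functions were shown to be o-minimal by Grigoriev \cite{G}, who uses divided differences, and by Le Gal \cite{LG}. The passage from algebraic independence of jets to quasianalyticity in Lemma \ref{lem:QA} is Le Gal's idea. Those proofs use compactness of the domain, which fails here. We compare a smooth function with a nearby piecewise analytic one instead. The counting of transcendence degrees in Section 5 is in the style of Hrushovski \cite{H} and of Koiran's work on Liouville functions \cite{Ko}. Our use of Weierstrass division follows Denef and van den Dries \cite{DD}.

We treat functions of one variable only, and we do not know whether the hypothesis on the residue field is needed.

\begin{question}
In positive residue characteristic, is $\Sing(f)$ separable for every function $f$ definable in a $C$-minimal expansion of $K$?
\end{question}

Section 2 collects the background. The analyticity theorem is proved in Section 3. Sections 4 to 6, which do not depend on Section 3, prove the stability theorem. The examples are constructed in Section 7.

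\section{Preliminaries and auxiliary results}

Let $(K,\cL)$ be $C$-minimal. The following facts go back to \cite{HM}; see \cite[Section 2.1]{J}.

\begin{theorem}\label{thm:basic}
Let $A$ be an elementary substructure of $K$.
\begin{enumerate}
\item $\Gamma$ is o-minimal and $k$ is strongly minimal.
\item Both are stably embedded and eliminate imaginaries over $A$. Thus, for an $A$-definable family $(X_a)$ of subsets of $\Gamma^m$ (resp.\ $k^m$), there is an $A$-definable map $c$ into some $\Gamma^n$ (resp.\ $k^n$) such that $X_a=X_{a'}$ if and only if $c(a)=c(a')$.
\item A definable family of subsets of $k^m$ indexed by a subset of $\Gamma$ has finitely many distinct members.
\end{enumerate}
\end{theorem}

Since $K$ is complete, the next results apply to it.

\begin{theorem}[Johnson \cite{J}]\label{thm:johnson}\
\begin{enumerate}
\item Model-theoretic algebraic closure in $K$ has the exchange property.
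\item A definable function on a punctured neighborhood of $0$ has a limit at $0$ in $K\cup\{\infty\}$.
\item In characteristic $0$, a definable function $K\to K$ is differentiable outside a finite set.
\end{enumerate}
\end{theorem}

The \emph{residue classes} of a disc $b$ of radius $\gamma$ are the open balls of radius $\gamma$ contained in $b$. Given a definable property, either it or its negation holds throughout all but finitely many residue classes of $b$. In the first case we say that it holds \emph{generically on $b$}. By strong minimality of $k$, this is a first order condition on $b$ and the parameters.

\begin{lemma}\label{lem:constant}\
\begin{enumerate}
\item A definable map $\phi$ from a disc to $\Gamma\cup\{\infty\}$ is generically constant.
\item Let $B$ be a ball of radius $\gamma_0\in\Gamma$ and let $\gamma>\gamma_0$. A definable map $\psi\colon B\to k^n$ is constant on some disc of radius $\gamma$ in $B$.
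\item Let $B$ be a disc of negative radius and let $u\colon B\to K$ be definable. Suppose that $u(x)-u(x')\in\cM$ whenever $x-x'\in\cO$. Then $u$ is constant modulo $\cM$ on some disc of negative radius in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z_\gamma$ be the finite set of residue classes on which the condition $\phi(x)\geq\gamma$ does not identically take its generic truth value. By Theorem \ref{thm:basic}(3), $\bigcup_\gamma Z_\gamma$ is finite. Outside these classes $\phi$ is constant.

(2) Center $B$ at $0$. By Theorem \ref{thm:basic}(3), the spheres $v(x)=\delta$ with $\gamma_0<\delta<\gamma$ have finitely many distinct images under $\psi$. So some fiber of $\psi$ meets infinitely many of them. Being a boolean combination of balls, it contains one of them, and hence a disc of radius $\gamma$.

(3) A definable set $X$ meeting infinitely many cosets of $\cO$ contains a disc of negative radius. Indeed, write $X$ as a boolean combination of balls with centers $c_i$, and pick $x\in X$ with $v(x-c_i)<0$ for all $i$. Then $X$ contains $B^\circ(x,\max_iv(x-c_i))$.

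It follows that $u(B)$ either lies in finitely many cosets of $\cO$ or contains a whole coset. In both cases there is $c$ such that $u^{-1}(c+\cO)$ meets infinitely many cosets of $\cO$; in the second case this uses the hypothesis on $u$. So $u^{-1}(c+\cO)$ contains a disc of negative radius, and we apply (2) to $\res(u-c)$ on that disc.
\end{proof}

Let $K_{an}$ be the expansion of $K$ by the separated power series. These include the elements of the Tate algebra $K\langle T\rangle$, viewed as functions on $\cO$.

\begin{theorem}[Lipshitz, Lipshitz--Robinson \cite{L,LR}; see also \cite{CL}]\label{thm:LR}
The structure $K_{an}$ is $C$-minimal. Every complete algebraically closed real valued extension of $K$, with the same series, is an elementary extension of $K_{an}$.
\end{theorem}

We include a proof of the following known consequence.

\begin{lemma}\label{lem:pure}
In every elementary extension of $K_{an}$, the residue field is a pure field.
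\end{lemma}

\begin{proof}
Let $K'$ be the completed algebraic closure of $K(t_1,t_2,\dots)$ with the Gauss valuation, and let $k'$ be its residue field. An automorphism of $k(\bar t_1,\dots,\bar t_n)^{alg}$ over $k$ lifts to a valued field automorphism of $K(t_1,\dots,t_n)^{alg}$ over $K$, and this extends to $K'$. Hence two finite tuples from $k'$ with the same field type over $k$ have the same type over $K$ in the analytic language. In particular the $\bar t_i$ are independent over $K$ in the strongly minimal set $k'$, so $k'$ realizes every type over $K$ of a finite residue tuple. By compactness, all $K$-definable subsets of $k^n$ are constructible. Stable embeddedness gives the result.
\end{proof}

\section{Analyticity}

\begin{theorem}\label{thm:analytic}
Let $(K,\cL)$ be $C$-minimal with no exotic endomorphisms, and let $f\colon K\to K$ be definable. Then $\Sing(f)$ is contained in the closure of a countable subfield of $K$. In particular it is separable.
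\end{theorem}

Passing to a reduct, we may assume that $\cL$ is countable. Let $A$ be a countable elementary substructure over which $f$ is defined. Fix a ball $B=B^\circ(a,\gamma_0)$ disjoint from $A$, with $\gamma_0\in\Gamma$, and put $r:=e^{-\gamma_0}$. We have to show that $f$ is regular on $B$.

An $A$-definable subset of $K$ is a boolean combination of balls centered in $A$, so it contains $B$ or is disjoint from $B$. Since $v(A^\times)$ is dense in $\R$, every $A$-definable map $K\to\Gamma\cup\{\infty\}$ is therefore constant on $B$. Let $\cH$ be the ring of restrictions to $B$ of $A$-definable functions $K\to K$. Each $h\in\cH$ has constant absolute value $|h|$, so $\cH$ is a valued field.

Let $h\in\cH$ be non-constant. Let $\rho_x(\gamma)$ be the generic value of $y\mapsto v(h(x+y)-h(x))$ on $B(0,\gamma)$. By Theorem \ref{thm:basic}(2), the function $\rho_x$ does not depend on $x\in B$. We call its restriction $\rho$ to $\gamma>\gamma_0$ the \emph{profile} of $h$. Comparing two points with a third which is generic for both gives
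\begin{equation}\label{eq:profile}\tag{E1}
v(h(x)-h(x'))\geq\rho(\gamma)\geq v(h)\qquad\text{for }x,x'\in B\text{ with }v(x-x')\geq\gamma.
\end{equation}
The profile is finite. Otherwise $h$ takes a constant value $c$ on a disc. That disc is uncountable, so it contains a point not algebraic over $A\cup\{c\}$. By exchange $c\in A$, and then $h=c$ on $B$.

\begin{lemma}\label{lem:slopes}
Let $\gamma>\gamma_0$. There is $s\in q^\Z$ such that $\rho(\gamma+\varepsilon)=\rho(\gamma)+s\varepsilon$ for all small $\varepsilon>0$ in $\Gamma$. If $s\geq1$, there is $s'\geq1$ such that $\rho(\gamma-\varepsilon)=\rho(\gamma)-s'\varepsilon$ for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
We only use that $h$ is definable and has the same finite profile at all points of $B$. So we may rescale and assume $\gamma=\rho(\gamma)=0$. For $x\in B$, consider the non-constant map
\[
\phi_x\colon\cO\to k,\qquad y\mapsto\res(h(x+y)-h(x)).
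\]
By Lemma \ref{lem:constant}(2), for each $\varepsilon>0$ it is constant on some disc of radius $\varepsilon$. Hence $\rho(\varepsilon)>0$, and by \eqref{eq:profile} every $\phi_x$ factors through $k$. By Theorem \ref{thm:basic}(2) and Lemma \ref{lem:constant}(2), $\phi_x$ equals a fixed map $\phi\colon k\to k$ for all $x$ in a disc $B'\subseteq B$ of negative radius. Translate so that $0\in B'$ and $h(0)=0$. The identity $\phi_x(y+y')=\phi_x(y)+\phi_{x+y}(y')$ shows that $\phi$ is additive.

By hypothesis there is a least $\nu\geq0$ such that $\phi^{q^\nu}$ is a polynomial. Lift this polynomial to $Q=\sum_jc_jT^{q^j}$, with each $c_j$ zero or a unit. Let $d$ be the order of $Q$ at $0$ and $d'$ its degree. Then $v(Q(y))$ equals $d\,v(y)$ for $y\in\cM$ and $d'v(y)$ for $y\notin\cO$.

The function $h^{q^\nu}-Q$ maps $\cO$ into $\cM$. By Lemma \ref{lem:constant}(1), its valuation is at least some $\delta>0$ on a whole class $x+\cM$. If $q>1$ we also take $\delta\leq v(q)$. For $y\in\cM$ we get, modulo $B(0,\delta)$,
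\[
(h(x+y)-h(x))^{q^\nu}\equiv Q(x+y)-Q(x)\equiv Q(y).
\]
This proves the first assertion, with $s=d/q^\nu$.

If $s\geq1$, then $\nu=0$ by minimality. Shrink $B'$ around $0$, keeping its radius negative, so that $Q$ is additive modulo $\cM$ on $B'$. Then $h-Q$ satisfies the hypothesis of Lemma \ref{lem:constant}(3) on $B'$. So $h(x+y)-h(x)\equiv Q(y)$ modulo $\cM$ for $x,x+y$ in some disc of negative radius. This proves the second assertion, with $s'=d'$.
\end{proof}

The germ of $\varepsilon\mapsto\rho(\gamma+\varepsilon)-\rho(\gamma)$ at $0^+$ depends definably on $\gamma$, and it is constant on a right neighborhood of every point. By o-minimality it is piecewise constant. Hence $\rho$ is eventually affine, with a slope $s(h)\in q^\Z$. Put $s(h)=\infty$ for constant $h$.

Let $\cH_1\subseteq\cH$ be the subring of Lipschitz functions. These are the $h$ with $s(h)\geq1$. In characteristic $0$ we have $\cH_1=\cH$ by Theorem \ref{thm:johnson}(3). In positive characteristic $s(h^p)=p\,s(h)$, so $h^{p^\nu}\in\cH_1$ for large $\nu$.

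The next estimate is the analogue of Cauchy's inequality. What matters is that its constant does not depend on the formula defining $h$.

\begin{proposition}\label{prop:cauchy}
For all $h\in\cH_1$ and $x,x'\in B$, we have $|h(x)-h(x')|\leq|h|\,|x-x'|/r$.
\end{proposition}

\begin{proof}
We may assume that $h$ is non-constant. Let $\gamma_1\geq\gamma_0$ be least such that $\rho(\gamma)-\gamma$ is non-decreasing for $\gamma>\gamma_1$. It exists in $\Gamma$ by o-minimality, since $s(h)\geq1$. If $\gamma_1>\gamma_0$, the slope $s$ given by Lemma \ref{lem:slopes} at $\gamma_1$ is at least $1$, and the second part of that lemma contradicts the minimality of $\gamma_1$. So for $\gamma_0<\gamma'\leq\gamma$ we have $\rho(\gamma)-\gamma\geq\rho(\gamma')-\gamma'\geq v(h)-\gamma'$. Let $\gamma'$ tend to $\gamma_0$ and use \eqref{eq:profile}.
\end{proof}

For $y\in A$ with $0<|y|<r$, put $\tau_yh(x):=h(x+y)$, $\Delta_y:=\tau_y-1$ and $D_y:=\Delta_y/y$. These are $A$-linear operators on $\cH_1$, and $\|D_y\|\leq1/r$ by Proposition \ref{prop:cauchy}. By Theorem \ref{thm:johnson}(2), each $h\in\cH_1$ has a derivative $\partial h\in\cH$. Absolute values in $\cH$ can be computed at any one point, so $D_yh\to\partial h$ in $\cH$ as $y\to0$. Applying Proposition \ref{prop:cauchy} to $D_yh$ and passing to the limit, we see that $\partial h\in\cH_1$. Clearly $\|\partial\|\leq1/r$.

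\begin{lemma}\label{lem:uniform}
Let $b$ be a disc and $\epsilon>0$. Suppose that for each $x\in b$ there is a polynomial $Q_x$ such that $Q_x(x)=f(x)$, and $|f-Q_x|\leq\epsilon$ at points of infinitely many residue classes of $b$. Then $|f-Q_{x_0}|\leq\epsilon$ on all of $b$, for any $x_0\in b$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:constant}(1), the generic value of $|f-Q_x|$ on $b$ is at most $\epsilon$. So the same holds for $|Q_x-Q_{x_0}|$. The generic absolute value of a polynomial is its maximum on $b$. Now evaluate at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Replacing $f$ by some $f^{p^\nu}$, assume that $f\in\cH_1$. Let $x_0\in B$. It suffices to show that $f$ is a uniform limit of polynomials on a disc around $x_0$.

\smallskip
\textbf{Case 1} ($q=1$). Fix $y\in A$ with $0<|y|<r$, and let $b=x_0+y\cO$. For $x\in b$ and $m\in\N$ we have $f(x+my)=\sum_j\binom mj\Delta_y^jf(x)$. So the polynomial
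\[
Q_x(T):=\sum_{j<n}\binom{(T-x)/y}{j}\Delta_y^jf(x)
\]
is within $|f|(|y|/r)^n$ of $f$ at the points $x+my$. These points lie in distinct residue classes of $b$. Apply Lemma \ref{lem:uniform} and let $n\to\infty$.

\smallskip
\textbf{Case 2} ($p=1<q$). Fix $y_0\in A$ with $0<|y_0|<|q|r$, and let $b=x_0+y_0\cO$. Let $y\in A$ with $0<|y|\leq|y_0|$. On the completion of $\cH$ we have $\|\tau_y-1\|<|q|$. Hence $\tau_y=\exp(\log\tau_y)$, and for $h\in\cH$
\[
(\log\tau_y)h=\lim_{n}\frac{\tau_y^{q^n}-1}{q^n}h=\lim_nyD_{q^ny}h=y\,\partial h.
\]
Thus $f(x+y)=\sum_jy^j\partial^jf(x)/j!$, and the $j$-th term is bounded by $|f|(|y_0|/|q|r)^j$. The points $x+y$ meet infinitely many residue classes of $b$. Apply Lemma \ref{lem:uniform} to the Taylor polynomials of $f$.

\smallskip
\textbf{Case 3} ($p>1$). We have $\Delta_y^p=\tau_y^p-1=0$. As the $D_y$ are uniformly bounded, it follows that $\partial^p=0$ on $\cH_1$. If $h\in\cH_1$ and $\partial h=0$, then $s(h)>1$, so $s(h)\geq p$ and $h^{1/p}\in\cH_1$.

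Let $X\in\cH_1$ be the identity function and $C:=(|X|/r)^{p-1}$. Since $0\notin B$, we have $C\geq1$. For $h\in\cH_1$ put $\pi h:=\sum_{j<p}(-X)^j\partial^jh/j!$. From $\partial^p=0$ we get
\[
\partial\pi h=0\qquad\text{and}\qquad h=\sum_{i<p}X^i\,\pi(\partial^ih)/i!.
\]
Therefore $h=\sum_{i<p}X^ih_i^p$ with $h_i\in\cH_1$ and $|X^ih_i^p|\leq C|h|$. Iterating $n$ times,
\[
f=\sum_{i<p^n}X^if_i^{p^n},\qquad f_i\in\cH_1,\qquad|X^if_i^{p^n}|\leq C^{1+p+\dots+p^{n-1}}|f|\leq C^{p^n}|f|.
\]
Proposition \ref{prop:cauchy}, applied to the $f_i$, gives
\[
\Big|f(x)-\sum_{i<p^n}x^if_i(x_0)^{p^n}\Big|\leq|f|\,(C|x-x_0|/r)^{p^n}.
\]
This tends to $0$ uniformly on a small disc around $x_0$.
\end{proof}

A proper subfield of $K$ has empty interior, so we obtain:

\begin{corollary}\label{cor:dense}
In the situation of Theorem \ref{thm:analytic}, if $K$ is not separable, then $f$ is regular on a dense open set.
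\end{corollary}

\section{Smooth functions}

For $f\in\cC$ define $f^P_Q$ by $f_{PQ}=f_P+Pf^P_Q$. It has degree less than $\deg Q$ and norm at most $\|f\|_{\deg PQ}$. Let $P,Q$ have degree $m$. Reducing $f_{P^sQ}$ modulo $Q$ and using $P^s\equiv(P-Q)^s$, we get
\begin{equation}\label{eq:taylor}\tag{E2}
|f_Q-(f_{P^s}\bmod Q)|\leq\|f\|_{(s+1)m}\,|P-Q|^s.
\end{equation}
In particular $P\mapsto f_P$ is Lipschitz. When $P$ has simple roots, $f_P$ interpolates $f$ at those roots. So a smooth function is determined by its values.

Weierstrass division embeds $K\langle T\rangle$ continuously in $\cC$. Step polynomials are smooth as well. For $f=Q\cdot1_b$, write $P=P_1P_2$, where $P_1$ collects the roots lying in $b$, and define $f_P$ by $f_P\equiv Q$ modulo $P_1$ and $f_P\equiv0$ modulo $P_2$. The resultant of $P_1$ and $P_2$ is bounded away from $0$ in terms of $b$ and $\deg P$, so the seminorms are finite.

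Fix a non-principal ultrafilter on $\N$. Let $L$ be the ultrapower of $K$ and $\cO^*$ that of $\cO$. Let $V\supseteq K$ be the ring of elements of $L$ whose absolute value is bounded by a real number. It is a valuation ring, and its maximal ideal $\fn$ consists of the infinitesimals. We denote its valuation by $w$ and its residue field by $\kappa$. Note that $\fn\subseteq\cO^*\subseteq V$, and that $\kappa$ is an algebraically closed extension of $K$. A monic $P\in\kappa[T]$ is \emph{admissible} if its coefficients lie in the valuation ring $\cO^*/\fn$. Products and monic divisors of admissible polynomials are admissible.

A sequence in $\cC$ which is bounded for each seminorm defines an \emph{internal smooth function} $f$. It gives a map $L\to L$, and polynomials $f_P\in V[T]$ for monic $P\in\cO^*[T]$. By \eqref{eq:taylor}, the reduction of $f_P$ depends only on that of $P$. We obtain the \emph{reduction} $\bar f$, a family of polynomials $\bar f_P\in\kappa[T]$ indexed by the admissible $P$. We identify $g\in\cC$ with the constant sequence. A sequence converging to $g$ has reduction $\bar g$.

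By \L o\'s's theorem, $f\in\cC$ passes a test $G$ if and only if $G(P,\bar f_P)\neq0$ for all admissible $P$ of the relevant degree. So $f$ is transverse if and only if
\begin{equation}\label{eq:S}\tag{E3}
\td_\F(P,\bar f_P)\geq\deg P\qquad\text{for all admissible }P.
\end{equation}

\begin{lemma}\label{lem:dense}
Let $h$ be a step polynomial. Then $h+g$ is transverse for a comeager set of $g\in K\langle T\rangle$.
\end{lemma}

\begin{proof}
There are countably many tests, and passing one is an open condition. Fix a test in $2m$ variables. Polynomials are dense in $K\langle T\rangle$ and can be absorbed into $h$. So it suffices to find arbitrarily small $g$ such that $h+g$ passes it.

Partition $\cO$ into finitely many sets, at positive distance from each other, on each of which $h$ is a polynomial. Let $E\subseteq K$ be the field generated by the coefficients of these polynomials. An admissible $P$ is a product of pairwise coprime factors, and modulo each factor $\bar h_P$ is one of these polynomials. Hence $\bar h_P$ is algebraic over $E(P)$. Choose $g\in K[T]$ of degree less than $m$ whose $m$ coefficients are small and algebraically independent over $E$. If $\deg P=m$, then $\overline{(h+g)}_P=\bar h_P+g$, and $\td_E(P,\bar h_P+g)\geq m$. So $h+g$ passes the test.
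\end{proof}

\section{Implicit functions}

In this section $f$ is an internal smooth function whose reduction satisfies \eqref{eq:S}. We show that $f$ is governed by a ring of formal power series which depends only on $\bar f$.

Let $(R,\fm)$ be a complete noetherian local $\kappa$-algebra with residue field $\kappa$. Let $P\in R[T]$ be monic with admissible reduction $P_0$. The coefficients of $P_0^s\bmod P$ lie in $\fm^s$. Hence there is a unique $\bar f_P\in R[T]$ which is congruent to $\bar f_{P_0^s}\bmod P$ modulo $\fm^s$ for every $s$. This extension of $\bar f$ commutes with local homomorphisms and satisfies $\bar f_P=\bar f_{PQ}\bmod P$. We use the notation $\bar f^P_Q$ for it as well.

We first prove a Hensel lemma which allows multiple zeros.

\begin{lemma}\label{lem:hensel}
Let $u=(u_1,\dots,u_N)$ and $y=(y_1,\dots,y_m)$. Let $P\in V[u][T]$ be monic of degree $m$ in $T$, let $H\in V[u,y]^N$, and let $u^0\in\kappa^N$ be such that $\bar P(u^0)$ is admissible. Put
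\[
\Phi(u):=H(u,f_{P(u)}),\qquad\bar\Phi:=\bar H(u,\bar f_{\bar P(u)})\in\kappa[[u-u^0]]^N.
\]
If the ideal $(\bar\Phi)$ has finite colength $e\geq1$, then $\Phi$ has at least one and at most $e$ zeros with residue $u^0$.
\end{lemma}

\begin{proof}
All points considered have residue $u^0$. Let $\fm$ be the maximal ideal of $\kappa[[u-u^0]]$, so that $\fm^e\subseteq(\bar\Phi)$. Let $Q$ be a monic lift of $\bar P(u^0)^s$ with $s>e$, and consider the polynomial map $\Phi_Q(u):=H(u,f_Q\bmod P(u))$. Its reduction is congruent to $\bar\Phi$ modulo $\fm^{e+1}$, so it generates the same ideal by Nakayama's lemma. Let $S$ be the local ring of $V[u]/(\Phi_Q)$ at $u^0$. It is finite over the henselian ring $V$, since $u^0$ is isolated in its fiber. It is flat, being a relative complete intersection \cite[Tags 04GG and 00SW]{St}. So $S$ is free of rank $e$, and $\Phi_Q$ has $e$ zeros counted with multiplicity.

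If $a_0,\dots,a_e$ were distinct zeros of $\Phi$, they would be zeros of $\Phi_Q$ for $Q=\prod_jP(a_j)$. This proves the upper bound.

Now take any point $a$ and let $Q=P(a)^{2e+1}$, so that $\Phi_Q(a)=\Phi(a)$. Choose a linear form $\ell$ over $\cO^*$ with $|\ell(a'-a)|=|a'-a|$ for all zeros $a'$ of $\Phi_Q$. Let $\chi$ be the characteristic polynomial of $\ell(u-a)$ on $S$. Evaluation at $a$ is a homomorphism $S\to V/(\Phi(a))$ which kills $\ell(u-a)$, so $\chi(0)\in(\Phi(a))$. Up to sign, $\chi(0)$ is a product of $e$ factors $\ell(a'-a)$. Hence some zero $a'$ of $\Phi_Q$ satisfies $|a'-a|^e\leq C|\Phi(a)|$ with $C$ real. By \eqref{eq:taylor},
\[
|\Phi(a')|=|\Phi(a')-\Phi_Q(a')|\leq C'|a'-a|^{2e+1}
\]
with $C'$ real. As $\Phi(a)$ is infinitesimal, we have found for every $a$ a point $a'$ with
\[
|a'-a|^{e+1}\leq|\Phi(a)|\qquad\text{and}\qquad|\Phi(a')|\leq|\Phi(a)|^2.
\]
Fix $a_0$. Restricted to the internal ball $|a-a_0|^{e+1}\leq|\Phi(a_0)|$, this is a first order statement, so it holds in almost all factors of the ultrapower. There, iteration from $a_0$ converges to a zero because $K$ is complete. By \L o\'s's theorem $\Phi$ has a zero in this ball.
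\end{proof}

A \emph{section} of a subfield $E\subseteq\kappa$ is a homomorphism $E\to V$ lifting the inclusion. Sections exist, since we can lift a transcendence basis over $\F$. They extend uniquely to algebraic extensions, since $L$ is algebraically closed.

\begin{proposition}\label{prop:lift}\
\begin{enumerate}
\item Every finite subset of $\kappa$ lies in a subfield $E$ with the following property. There is an admissible $P_0$, with $P_0,\bar f_{P_0}\in E[T]$, such that for every admissible $Q\in E[T]$ the $\deg Q$ coefficients of $\bar f^{P_0}_Q$ are algebraically independent over $E$.
\item There is a section $\iota\colon\kappa\to V$ such that $f_{\iota P}=\iota(\bar f_P)$ for all admissible $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:S} and Zorn's lemma, there is a maximal subfield $k_1\subseteq\kappa$ such that $\td_{k_1}(P,\bar f_P)\geq\deg P$ for all admissible $P$. Let $E_P$ be the algebraic closure of $k_1(P,\bar f_P)$. If $Q\mid P$, then $E_Q\subseteq E_P$. Call $P$ \emph{tight} if $\td_{k_1}E_P=\deg P$.

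\begin{claim}\label{claim:tight}
Tight polynomials are closed under least common multiples, their fields $E_P$ cover $\kappa$, and every admissible polynomial divides a tight one.
\end{claim}

Let $P,Q$ be admissible, with greatest common divisor $D$ and least common multiple $M$. The field $E_M$ is algebraic over $E_PE_Q$, and $E_D\subseteq E_P\cap E_Q$. So if $P$ and $Q$ are tight, then $\td_{k_1}E_M\leq\deg P+\deg Q-\deg D=\deg M$.

The polynomial $1$ is tight. If $c\notin k_1$, maximality gives $P$ with $\td_{k_1(c)}(P,\bar f_P)<\deg P$. Then $P$ is tight and $c\in E_P$. Finally, given $Q$, choose a tight $P$ with $E_Q\subseteq E_P$. Then $E_M=E_P$, so $\deg M\leq\deg P$ and $Q\mid P$. This proves the claim.

\smallskip
Let $P_0$ be tight of degree $m$ and $E=E_{P_0}$. For admissible $Q\in E[T]$, the field $E_{P_0Q}$ is algebraic over $E(\bar f^{P_0}_Q)$ and has transcendence degree at least $\deg Q$ over $E$. This proves (1).

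Fix a section of $k_1$. Call a section $\iota$ of $E$ \emph{good} if it extends the fixed one and $f_{\iota P_0}=\iota(\bar f_{P_0})$.

\begin{claim}\label{claim:good}
The set of good sections of $E$ is finite and non-empty.
\end{claim}

We may assume $m\geq1$. Put $x=(P_0,\bar f_{P_0})$. The local ring of $\mathbb{A}^{2m}_{k_1}$ at the prime of $x$ is regular of dimension $m$. Let $G$ be an $m$-tuple of polynomials over $k_1$ generating its maximal ideal. Sections of $k_1(x)$ over $k_1$ correspond to zeros of $G$ with residue $x$. So good sections correspond to zeros of $\Phi(P):=G(P,f_P)$ with residue $P_0$. By Lemma \ref{lem:hensel} it suffices to show that $(\bar\Phi)$ has finite colength.

For $z\in\kappa[T]$ put $\Phi_z(P):=G(P,(\bar f_{P_0}+P_0z)\bmod P)$. Take first $z=\bar f^{P_0}_{P_0}$, so that $\td_E(z)=m$. We show that $P_0$ is an isolated zero of $\Phi_z$. If not, let $P$ be the generic point over $\kappa$ of a curve of zeros through $P_0$. Then $\td_E(z,P)=m+1$. Put $y=(\bar f_{P_0}+P_0z)\bmod P$. The point $(P,y)$ is a zero of $G$ specializing to $x$, so $\td_{k_1}(P,y)=m$. Let $D=\gcd(P,P_0)$, of degree $d$. Since $\bar f_D=y\bmod D$, the field $E_D$ lies both in $E$ and in the algebraic closure of $k_1(P,y)$. Hence $\td_E(P,y)\leq m-d$. Since $P_0/D$ is invertible modulo $P/D$, the remainder $z\bmod(P/D)$ is defined over $E(P,y)$, and so $\td_{E(P,y)}(z)\leq d$. Thus $\td_E(z,P)\leq m$, a contradiction.

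Let $e\geq1$ be the colength of $(\Phi_z)$ at $P_0$, and let $\fm$ be the maximal ideal there. The condition that $(\Phi_{z'})+\fm^{e+1}$ has colength at most $e$ is Zariski open over $E$ in the polynomials $z'$ of degree less than $em$. It holds for $z$. So it holds for $z'=\bar f^{P_0}_{P_0^e}$, which is generic over $E$. But $\Phi_{z'}\equiv\bar\Phi$ modulo $\fm^{e+1}$. Hence $(\bar\Phi)+\fm^j=(\bar\Phi)+\fm^{j+1}$ for some $j\leq e$, and $\fm^j\subseteq(\bar\Phi)$ by Nakayama's lemma. This proves the claim.

\smallskip
If $P\mid P'$ are tight, good sections of $E_{P'}$ restrict to good sections of $E_P$. A directed inverse limit of finite non-empty sets is non-empty, so the two claims give (2).
\end{proof}

Fix such a section $\iota$, and use it to regard $V$ as a $\kappa$-algebra.

\begin{definition}
A \emph{system} in $X=(X_1,\dots,X_n)$ consists of a monic $P\in\kappa[X,u][T]$ of some degree $m$, a tuple $H\in\kappa[X,u,y]^N$ and a point $u^0\in\kappa^N$, subject to the following conditions: $P(0,u^0)$ is admissible, and
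\[
\Psi(X,u):=H(X,u,\bar f_{P(X,u)})\in\kappa[[X,u-u^0]]^N
\]
vanishes at $(0,u^0)$ and has invertible Jacobian matrix $\partial\Psi/\partial u$ there.

Its \emph{formal solution} is the unique $u(X)\in\kappa[[X]]^N$ with $u(0)=u^0$ and $\Psi(X,u(X))=0$. Its \emph{actual solution} at $\eta\in\fn^n$ is the unique zero of $H(\eta,u,f_{P(\eta,u)})$ with residue $u^0$, given by Lemma \ref{lem:hensel}. Let $\cA_n\subseteq\kappa[[X]]$ be the set of coordinates of formal solutions, and $\cA=\bigcup_n\cA_n$.
\end{definition}

Two systems can be joined into one by taking the product of their polynomials $P$. One may also adjoin an unknown equal to a polynomial in $X,u,y$, or to the inverse of an unknown with non-zero initial value. One may substitute unknowns with initial value $0$ for the variables of another system. Finally, one may turn variables into unknowns by adding equations with invertible Jacobian. Hence $\cA_n$ is a local ring containing $\kappa[X]$, and $\cA$ is closed under substitution of series without constant term and under the implicit function theorem.

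\begin{lemma}\label{lem:QA}
If a coordinate of the formal solution of a system is zero, then the same coordinate of every actual solution is zero.
\end{lemma}

\begin{proof}
Choose $E$ and $P_0$ as in Proposition \ref{prop:lift}(1), with $E$ containing $u^0$ and the coefficients of $P$ and $H$. Let $z$ be a polynomial in $T$ with $m$ indeterminate coefficients, and put
\[
H'(X,u,z):=H\big(X,u,(\bar f_{P_0}+P_0z)\bmod P(X,u)\big)\in E[X,u,z]^N.
\]
The formal solution, together with $z(X):=\bar f^{P_0}_{P(X,u(X))}$, is a zero of $H'$. Since $f_{\iota P_0}=\iota(\bar f_{P_0})$, an actual solution $u$ at $\eta$, together with $f^{\iota P_0}_{P(\eta,u)}$, is also a zero of $H'$. Both zeros reduce to $\xi=(0,u^0,z(0))$. So they define homomorphisms $S\to\kappa[[X]]$ and $S\to V$, where $S$ is the local ring of $E[X,u,z]/(H')$ at the prime of $\xi$.

By the chain rule, the Jacobian matrix of $H'$ has rank $N$ at $\xi$. Hence $S$ is a regular local domain of transcendence degree $n+m$ over $E$. The coordinates of $z(0)$ are algebraically independent over $E$. Looking at the terms of lowest degree in $X$ in a relation, we see that so are those of $(X,z(X))$. Therefore $S\to\kappa[[X]]$ is injective, which proves the lemma.
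\end{proof}

Consequently each $F\in\cA_n$ has a value $F^f(\eta)\in V$ at each $\eta\in\fn^n$, independent of the system defining $F$. Evaluation at $\eta$ is a $\kappa$-algebra homomorphism which sends $X$ to $\eta$, and $F^f(\eta)$ has residue $F(0)$. By uniqueness of actual solutions, evaluation commutes with substitution. For $a\in\cO^*/\fn$, the series $F_a(X):=\bar f_{T-a-X}$ lies in $\cA_1$, and
\begin{equation}\label{eq:Fa}\tag{E4}
F_a^f(\eta)=f(\iota a+\eta).
\end{equation}

\begin{lemma}\label{lem:division}
Let $F(X,Y)\in\cA_{n+1}$ and $W=Y^d+Z_1Y^{d-1}+\dots+Z_d$, with new variables $Z_i$. Then $F=QW+\sum_{j<d}R_jY^j$, with $Q(X,Z,Y)$ and $R_j(X,Z)$ in $\cA$.
\end{lemma}

\begin{proof}
There is a unique such expression in formal series. Let $F$ be a coordinate of the formal solution $u(X,Y)$ of a system $(P,H,u^0)$. Substitute $u=\sum_{j<d}u^{(j)}Y^j$, with $Nd$ new unknowns whose initial values are given by $u(0,Y)\bmod Y^d$, and compute modulo $W$. Let $P'$ be the norm of $P$ for the free algebra of rank $d$ defined by $W$. It is monic in $T$, with coefficients polynomial in $X$, $Z$ and the $u^{(j)}$. It is a multiple of $P$ by the Cayley--Hamilton theorem, and its initial value is $P(0,0,u^0)^d$.

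Thus $\bar f_P=\bar f_{P'}\bmod P$, and the coefficients of $1,Y,\dots,Y^{d-1}$ in $H(X,Y,u,\bar f_{P'}\bmod P)$ are equations of the required form. Their Jacobian matrix at the initial point is multiplication by $(\partial\Psi/\partial u)(0,Y,u(0,Y))$ on $(\kappa[Y]/Y^d)^N$, which is invertible. The formal solution of this new system is the remainder of $u(X,Y)$ modulo $W$. So $R_j\in\cA$.

Finally, $Q(X,Z,Y_0)$ is the coefficient of $Y^d$ in the remainder of $F$ modulo $(Y-Y_0)W$. Hence $Q\in\cA$.
\end{proof}

\begin{corollary}\label{cor:weierstrass}
Let $F=\sum_jF_j(X)Y^j\in\cA_{n+1}$.
\begin{enumerate}
\item If $F(0,Y)\neq0$, then $F$ is the product of a unit of $\cA_{n+1}$ and an element of $\cA_n[Y]$.
\item All $F_j$ lie in $\cA_n$, and $F=\sum_{j\leq d}F_jY^jU_j$ for some $d$ and some units $U_j\in\cA_{n+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $F(0,Y)$ has order $d$, then in Lemma \ref{lem:division} we have $Q(0)\neq0$ and $R_j(0)=0$, and the matrix $(\partial R_j/\partial Z_i)(0)$ is invertible. Solving $R_j(X,Z)=0$ for $Z$ gives (1). Substituting this solution in the division of any other series gives Weierstrass division in $\cA$.

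By R\"uckert's usual induction, the rings $\cA_n$ are noetherian. Division by a variable shows that $F_j\in\cA_n$ and that $X$ generates the maximal ideal of $\cA_n$. So $\kappa[[X]]$ is the completion of $\cA_n$ and is faithfully flat over it. Choose $d$ such that $F_0,\dots,F_d$ generate the ideal of all the $F_j$. Then $F-\sum_{j\leq d}F_jY^j$ lies in $Y^{d+1}(F_0,\dots,F_d)$ in $\kappa[[X,Y]]$, hence in $\cA_{n+1}$. This gives (2).
\end{proof}

\section{Stability}

\begin{theorem}\label{thm:AKE}
Let $f$ and $g$ be internal smooth functions with the same reduction, and suppose that this reduction satisfies \eqref{eq:S}. Then $(L,\cO^*,f)\equiv(L,\cO^*,g)$.
\end{theorem}

The proof is a back-and-forth argument. The functions $f$ and $g$ give the same rings $\cA_n$, and two sections $\iota_f,\iota_g$. We make $L\times L$ a $\kappa$-algebra through $(\iota_f,\iota_g)$ and put $\bn:=\fn\times\fn$. For $F\in\cA_n$ and $\eta=(\eta',\eta'')\in\bn^n$, let $F(\eta):=(F^f(\eta'),F^g(\eta''))$. An element $x=(x',x'')$ is \emph{balanced} if $w(x')=w(x'')$, and we then write $w(x)$ for this value.

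\begin{definition}
A \emph{matching} is a subfield $M\subseteq L\times L$ containing $\kappa$ such that all elements of $M$ are balanced, $w(M^\times)$ is countable, and $F(\eta)\in M$ for all $F\in\cA_n$ and $\eta\in(M\cap\bn)^n$.
\end{definition}

For example, $\kappa$ is a matching. In any field of balanced elements containing $\kappa$, an element with $w(x)\geq0$ has the form $c+\eta$ with $c\in\kappa$ and $\eta\in\bn$. So a matching is the graph of an isomorphism between subfields of $L$ which preserves $\cO^*$. By \eqref{eq:Fa} these subfields are closed under $f$ and $g$ respectively, and the isomorphism carries $f$ to $g$.

\begin{lemma}\label{lem:algclosed}
Every matching $M$ is contained in an algebraically closed matching.
\end{lemma}

\begin{proof}
By the implicit function theorem in $\cA$, simple residual roots lift in $M$, so $(M,w)$ is henselian. Extend the isomorphism given by $M$ to the algebraic closures, and let $M'$ be its graph. By henselianity, the elements of $M'$ are balanced. For the same reason, the minimal polynomial over $M$ of an element of $M'\cap\bn$ has its non-leading coefficients in $\bn$. Let $\alpha\in(M'\cap\bn)^n$ and $F\in\cA_n$. Apply Lemma \ref{lem:division} in each variable and substitute the minimal polynomials of the $\alpha_i$. This gives $F(\alpha)\in M[\alpha]$.
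\end{proof}

\begin{lemma}\label{lem:content}
Let $M$ be a matching, $a\in(M\cap\bn)^n$ and $F_0,F_1\in\cA_{n+1}$. There are $c\in M$, a tuple $b$ from $M\cap\bn$ and $G_0,G_1\in\cA$, with $G_0(0,Y)$ and $G_1(0,Y)$ not both zero, such that $F_i(a,y)=c\,G_i(b,y)$ for $i=0,1$ and all $y\in\bn$. The same holds for a single series.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:weierstrass}(2), $F_i(a,y)=\sum_{j\leq d}c_{ij}y^jU_{ij}(a,y)$, with $c_{ij}\in M$ and units $U_{ij}$. If all $c_{ij}$ vanish, take $c=0$. Otherwise let $c$ be a coefficient of least valuation, and write $c_{ij}/c=\lambda_{ij}+b_{ij}$ with $\lambda_{ij}\in\kappa$ and $b_{ij}\in M\cap\bn$. Take $b=(a,(b_{ij}))$ and $G_i=\sum_j(\lambda_{ij}+X_{ij})Y^jU_{ij}$, with new variables $X_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AKE}]
Let $M$ be an algebraically closed matching, and let $\zeta\in L$ lie outside the first projection of $M$. By symmetry and Lemma \ref{lem:algclosed}, it suffices to extend $M$ to a matching whose first projection contains $\zeta$.

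We first choose $z=(\zeta,\zeta'')$ such that $z-a$ is balanced for all $a=(a',a'')\in M$. There are two cases.

\smallskip
\textbf{Case 1.} Some $w(\zeta-a')$ is not in $w(M^\times)$. After a translation $w(\zeta)\notin w(M^\times)$, and we take $z=(\zeta,\zeta)$.

\smallskip
\textbf{Case 2.} All $w(\zeta-a')$ are in $w(M^\times)$. As $M$ has residue field $\kappa$, these values have no maximum. Choose $a_j\in M$, for $j\in\N$, such that the values $w(\zeta-a'_j)$ are strictly increasing and cofinal among them. The internal balls $|x-a_j''|\leq|a_{j+1}''-a_j''|$ are nested. By $\aleph_1$-saturation they have a common point $\zeta''$. For $a\in M$ and large $j$ we get $w(\zeta-a')=w(a_j-a)=w(\zeta''-a'')$.

\smallskip
Since $M$ is algebraically closed, $M(z)$ is a field of balanced elements, and its value group is countable. Let $R$ be the ring of all $F(\eta)$ with $F\in\cA$ and $\eta$ a tuple from $M(z)\cap\bn$. It contains the valuation ring of $M(z)$. Its units are the $F(\eta)$ with $F(0)\neq0$, and they are balanced of value $0$.

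\begin{claim}\label{claim:unit}
Every element of $R$ is the product of an element of $M(z)$ and a unit of $R$.
\end{claim}

Below, $a$ and $b$ denote tuples from $M\cap\bn$. By Lemma \ref{lem:content} and Corollary \ref{cor:weierstrass}(1), the claim holds for the elements $F(a,y)$ with a single $y\in M(z)\cap\bn$.

In Case 2, every element of $R$ has this form. Indeed, take finitely many elements of $M(z)\cap\bn$, and let $\alpha$ range over their zeros and poles in $M$. Choose $\beta\in M$ with $w(z-\beta)>w(z-\alpha)$ for all $\alpha$. Let $s$ be one of the $\beta-\alpha$ of greatest valuation, and put $y=(z-\beta)/s\in\bn$. Then $z-\alpha=(\beta-\alpha)(1+ty)$, with $t\in M$ and $w(t)\geq0$. So each of our elements is the value at some $(a,y)$ of a series in $\cA$ without constant term.

In Case 1, each $z-\alpha$ equals $\mu(1-\mu_1)$, where $\mu$ and $\mu_1$ are monomials $cz^j$ with $c\in M$, and $\mu_1\in\bn$. So an element of $R$ is the value of a series at finitely many monomials in $\bn$. Since $M$ is algebraically closed, a monomial in $\bn$ with $j\neq0$ is a power of one with $j=\pm1$. Among finitely many monomials with the same $j$, one of least valuation divides the others over the valuation ring of $M$. Hence, unless we are in the one-variable situation already treated, our element is
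\[
F(a,y_1,y_2),\qquad\text{with }y_1=c_1z,\ y_2=c_2/z\text{ non-zero elements of }\bn.
\]
Put $\pi:=y_1y_2\in M\cap\bn$. Dividing $F(X,Y,S-Y)$ by $Y^2-SY+\Pi$ gives
\[
F(a,y_1,y_2)=F_0(a,\pi,y_1+y_2)+y_1F_1(a,\pi,y_1+y_2).
\]
By Lemma \ref{lem:content}, this equals $c\,G(b,y_1,y_2)$, where $G=G_0(X,Y_1+Y_2)+Y_1G_1(X,Y_1+Y_2)$. The series $G(0,0,Y_2)$ and $G(0,Y_1,0)$ are not both zero. Exchanging the two variables if necessary, suppose that $G(0,0,Y_2)$ has finite order $e$. Write
\[
G=\sum_{j\leq e}G^{(j)}(X,Y_1)Y_2^j+Y_2^{e+1}G',\qquad G^{(e)}(0,0)\neq0.
\]
Then
\[
y_1^e\,G(b,y_1,y_2)=\sum_{j\leq e}G^{(j)}(b,y_1)\pi^jy_1^{e-j}+\pi^ey_2\,G'(b,y_1,y_2).
\]
By Corollary \ref{cor:weierstrass}(2), the first sum is a finite sum $\sum_id_iy_1^iu_i$, with $d_i\in M$ and units $u_i\in R$. Here $d_0=G^{(e)}(b,0)\pi^e$ has value $w(\pi^e)$. The non-zero monomials $d_iy_1^i$ have distinct values, because $w(M^\times)$ is divisible and does not contain $w(z)$. Let $\mu$ be the one of least value. Then $w(\mu)\leq w(\pi^e)<w(\pi^ey_2)$, so the right-hand side is $\mu$ times a unit of $R$. This proves the claim.

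\smallskip
Let $M':=\{xu:x\in M(z),\ u\in R\}$. It is a ring, since $R$ contains the valuation ring of $M(z)$. By the claim it is a field of balanced elements, with the same value group as $M(z)$. The claim also shows that each element of $M'\cap\bn$ is the value of a series without constant term at a tuple from $M(z)\cap\bn$. So $M'$ is closed under evaluation, and it is the required matching.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $g\in\cC$ be transverse and let $\theta$ be a sentence true in $(K,g)$. Then $(K,f)\models\theta$ for all $f$ in some neighborhood of $g$ in $\cC$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence $f_i\to g$ with $(K,f_i)\models\neg\theta$. It defines an internal smooth function with reduction $\bar g$. Theorem \ref{thm:AKE} then contradicts \L o\'s's theorem.
\end{proof}

\section{Non-analytic $C$-minimal expansions}

For a closed set $\Sigma\subseteq\cO$, let $\cS_\Sigma\subseteq\cC$ be the closed linear span of the functions $T^j1_b$, where $b$ is either $\cO$ or a disc in $\cO$ meeting $\Sigma$. It is a Fr\'echet space containing $K\langle T\rangle$, and $\cS_\cO=\cS$.

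\begin{theorem}\label{thm:generic}
For a comeager set of $f\in\cS_\Sigma$, the structure $(K,f)$ is $C$-minimal and has no exotic endomorphisms.
\end{theorem}

\begin{proof}
Let $\varphi(x,y)$ be a formula without parameters, with $x$ a single variable. Let $\theta_{\varphi,N}$ be the sentence stating that, for every $y$, the formula $\varphi(x,y)$ defines a boolean combination of at most $N$ balls. Let $U_\varphi$ be the interior of the set of $f\in\cS_\Sigma$ such that $(K,f)\models\theta_{\varphi,N}$ for some $N$.

Consider the transverse functions $h+g$, where $h\in\cS_\Sigma$ is a step polynomial and $g\in K\langle T\rangle$. They are dense in $\cS_\Sigma$ by Lemma \ref{lem:dense}. Each is definable in $K_{an}$, so it satisfies some $\theta_{\varphi,N}$ by Theorem \ref{thm:LR} and compactness. By Theorem \ref{thm:stable} it lies in $U_\varphi$. Thus each $U_\varphi$ is open and dense. There are countably many formulas, and $(K,f)$ is $C$-minimal for every $f\in\bigcap_\varphi U_\varphi$.

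For the second property, use the sentences stating that every endomorphism of $(k,+)$ defined by an instance of a given formula has the form $\sum_{|i|\leq N}c_ix^{q^i}$. By Lemma \ref{lem:pure} and compactness, each $h+g$ satisfies one of them, and the same argument applies.
\end{proof}

\begin{theorem}\label{thm:sing}
Let $\Sigma\subseteq K$ be closed and separable. Then $\Sigma=\Sing(f)$ for a function $f$ definable in a $C$-minimal expansion of $K$ with no exotic endomorphisms.
\end{theorem}

\begin{proof}
Suppose first that $\Sigma\subseteq\cO$. On a disc disjoint from $\Sigma$ and contained in $\cO$, every $f\in\cS_\Sigma$ is a uniform limit of polynomials. So $\Sing(f)\subseteq\Sigma$.

Let $b\subseteq\cO$ be a disc meeting $\Sigma$, and let $\nu\geq0$. The $f\in\cS_\Sigma$ such that $f^{p^\nu}$ is given by a convergent power series on $b$ form a closed linear subspace. This subspace does not contain $1_{b'}$ if $b'\subsetneq b$ is a disc meeting $\Sigma$, so it is nowhere dense. Let $b$ range over the discs whose centers lie in a countable dense subset of $\Sigma$ and whose radii lie in a sequence tending to $+\infty$. It follows that $\Sing(f)=\Sigma$ for a comeager set of $f\in\cS_\Sigma$. We conclude by Theorem \ref{thm:generic} and Baire's theorem.

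In general, fix $c\in\cM\setminus\{0\}$ and let $\Sigma'$ be the closure of $\{1/x:x\in\Sigma\setminus\cO\}$. The first case gives a function $f_1$ with singular set $c(\Sigma\cap\cO)\cup(1+c\Sigma')$. Put $f(x):=f_1(cx)$ for $x\in\cO$, and $f(x):=f_1(1+c/x)$ otherwise.
\end{proof}

\begin{corollary}\label{cor:nowhere}
If $K$ is separable, it has a $C$-minimal expansion with no exotic endomorphisms which defines a nowhere regular function. In particular, some $C$-minimal expansion of $\C_p$ defines a nowhere analytic function.
\end{corollary}

\begin{corollary}\label{cor:largest}
Every $h\in\cS$ can be written $h=f_1+f_2$, with $(K,f_1)$ and $(K,f_2)$ both $C$-minimal. There are two $C$-minimal expansions of $K$ which have no common $C$-minimal expansion.
\end{corollary}

\begin{proof}
Let $U\subseteq\cS$ be the comeager set of Theorem \ref{thm:generic}. Then $U$ meets $h-U$, which proves the first assertion.

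Choose discs $b_n\subseteq\cO$, for $n\in\N$, with the same radius $\gamma>0$ and lying in distinct residue classes. Choose $c_n\in K^\times$ tending to $0$. Each seminorm is bounded on the functions $1_{b_n}$, so $h=\sum_nc_n1_{b_n}$ belongs to $\cS$. Write $h=f_1+f_2$ as above. A structure defining both $f_1$ and $f_2$ defines $\bigcup_nb_n$, which is not a boolean combination of balls.
\end{proof}

\end{document}
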